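\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\CA}{\mathcal A}
\newcommand{\BL}{\mathbf L}
\newcommand{\Lap}{\boldsymbol{\Delta}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{An elementary proof of the Weyl laws\\ on regular metric trees of finite radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A rooted metric tree $\G$ is {\sl regular} if its edge lengths and branching
numbers depend on the generation alone. Such a tree may have infinitely many
edges, and even infinite total length, within a finite distance of the root.
Besides the Laplacian $-\Lap$, it carries one-dimensional operators
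$\CA_0,\CA_1,\ldots$, which describe the radial functions on its branches.

The main theorem of Solomyak's paper \cite{S1}, Theorem 5.3 there, says that on
a regular tree of finite radius the Laplacian has discrete spectrum and every
$\CA_k$ obeys the Weyl law. It also gives the Weyl law for $-\Lap$, and for the
orthogonal sum of all the $\CA_k$, whenever the expected coefficient is finite.
Our purpose is to give a short proof of the whole theorem. It uses only the
variational principle, the Dirichlet eigenvalues of an interval, and the
Cauchy -- Schwarz inequality. We cut the tree at the vertices of the first $n$
generations, count the eigenvalues of the detached edges explicitly, and control
the remaining branches by a Poincar\'e inequality. This inequality is immediate,
because the number of points at distance $t$ from the root does not decrease
with $t$.

\bigskip

Let us recall the earlier work. Naimark and Solomyak \cite{NS}, and then Carlson
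\cite{C}, decomposed $-\Lap$ into an orthogonal sum of copies of the $\CA_k$.
For trees of finite radius, Carlson showed that each $\CA_k$ has compact
resolvent and $O(\la^{1/2+\varepsilon})$ eigenvalues below $\la$.

The proof in \cite{S1} starts from this decomposition. A change of variables
turns each $\CA_k$ into a string with a monotone, possibly non-integrable
density. Both the eigenvalue estimate and the asymptotics for the string are
then taken from a theorem of Birman and Borzov \cite{BB}. We need none of these
three steps. We also avoid an estimate used in \cite{S1} which can fail when
the total length is finite; see the Remark in Sect.~4.

For arbitrary graphs of finite total length, the Weyl law was proved in
\cite{S2}; see also \cite{EHL}. The proof in \cite{S2} combines a partition
theorem for compact trees, a limit passage in the compactified graph, and a
perturbation lemma. It covers part (ii) of Theorem \ref{main} below. For regular
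trees we replace all this by one choice of the generation $n$. General
discreteness criteria can be found in \cite{KN} and \cite{DKMPT}, and a survey of
regular trees in \cite{S3}.

The individual devices used here are known. Bracketing goes back to Weyl and
Courant, and the quadratic mean over spheres is familiar from Hardy
inequalities. The bound on a subtree of small total length is a basic step in
\cite{S2}. The automatic boundary condition in the case of infinite total length
is noted in \cite{S1}, Subsect.~6.3; compare \cite{C}. A cut at a depth that
depends on the spectral parameter is used for comb graphs in \cite{KMT}.
What this note adds is a way to get the entire theorem from these devices alone.

\bigskip

Sect.~2 fixes the notation, Sect.~3 states the theorem, and Sect.~4 contains its
complete proof. The final Sect.~5 is a supplement on the two other asymptotic
results of \cite{S1}. The one on self-similar trees follows in a few lines. The
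one on growing potentials is false as stated: we give a counterexample and prove
it under a stronger hypothesis. All references to \cite{S1} are to its arXiv
version.

\section{Regular trees and the operators on them}

\subsection{Geometry}

A regular tree $\G$ is determined by numbers $0=t_0<t_1<\ldots$ and integers
$b_0=1$, $b_k\ge2$ for $k\ge1$. Write $|x|$ for the distance from $x\in\G$ to
the root. A vertex $x$ of generation $k$ has $|x|=t_k$ and is the initial point
of $b_k$ edges of length $l_k=t_{k+1}-t_k$, which are also said to be of
generation $k$. In all there are $B_k=b_0\cdots b_k$ edges of generation $k$.
The {\sl radius} of $\G$ is $R=\lim t_k$, and its {\sl total length} is
$|\G|=\sum B_kl_k$.

Let $T_k$ be the subtree formed by an edge of generation $k$ and everything
beyond it, rooted at the initial point of that edge. Thus $T_0=\G$. The
{\sl branching function} of $T_k$ is
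\[
g_k(t)=\#\{x\in T_k:|x|=t\}=B_n/B_k,\qquad t_n<t\le t_{n+1},\quad n\ge k.
\]
It is non-decreasing and $g_k\ge1$. For the total length of $T_k$ this gives
\begin{equation}\label{len}
R-t_k\le|T_k|=\int_{t_k}^Rg_k\,dt=\frac1{B_k}\int_{t_k}^Rg_0\,dt\le2^{-k}|\G|.
\end{equation}

\subsection{Operators}

The space $\sH^{1,0}(T_k)$ consists of the continuous functions $f$ on $T_k$
which belong to $\sH^1$ on every edge, vanish at the root, and satisfy
$f,f'\in\sL^2(T_k)$. The form $\int_{T_k}|f'|^2dx$ on this space defines a
self-adjoint operator $\BL_k$ in $\sL^2(T_k)$. The Laplacian on $\G$ is
$-\Lap=\BL_0$.

For functions on $(t_k,R)$ put
\[
\|u\|_k^2=\int_{t_k}^R|u|^2g_k\,dt,\qquad a_k[u]=\int_{t_k}^R|u'|^2g_k\,dt.
\]
The domain of $a_k$ consists of the locally absolutely continuous functions on
$[t_k,R)$ for which $u(t_k)=0$ and both integrals are finite. Equivalently,
$u(|x|)\in\sH^{1,0}(T_k)$. This form defines the operator $\CA_k$ in
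$\sL^2((t_k,R),g_k)$. As in \cite{S1}, no boundary condition is imposed at
distance $R$ from the root.

\section{Main result}

For a self-adjoint operator $\CA$ bounded from below, let $N(\la;\CA)\le\infty$
be the dimension of its spectral subspace for $(-\infty,\la)$. The spectrum is
discrete exactly when this number is finite for all $\la$, and then it counts
the eigenvalues below $\la$. Following \cite{SS} and \cite{S1}, put
\[
\widetilde N(\la;-\Lap)=\sum_{k=0}^\infty N(\la;\CA_k),\qquad
\widetilde R=\sum_{k=0}^\infty(R-t_k).
\]

\begin{theo}[\cite{S1}, Theorem 5.3]\label{main}
On a regular tree $\G$ of finite radius $R$ the following statements hold, the
asymptotics being as $\la\to\infty$.
\begin{itemize}
\item[(i)] The operator $-\Lap$ has discrete spectrum, and for every $k\ge0$
\[
\pi N(\la;\CA_k)=\sqrt\la\,(R-t_k)+o(\sqrt\la).
\]
\item[(ii)] If $|\G|<\infty$, then
$\pi N(\la;-\Lap)=\sqrt\la\,|\G|+o(\sqrt\la)$.
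\item[(iii)] If $\widetilde R<\infty$, then
$\pi\widetilde N(\la;-\Lap)=\sqrt\la\,\widetilde R+o(\sqrt\la)$.
\end{itemize}
\end{theo}

A bounded real potential $V$ moves each eigenvalue by at most $\sup|V|$. Hence
(i) and (ii) extend to Schr\"odinger operators with such potentials, radial in
the case of $\CA_k$. This is Corollary 5.4 of \cite{S1}.

\section{Proofs}

\subsection{Two lemmas}

We use the variational principle in the following form (Glazman's lemma
\cite{G}). If $\CA$ is defined by a closed form $a$ bounded from below, then
$N(\la;\CA)$ is the supremum of the dimensions of those subspaces of the form
domain on which $a[u]<\la\|u\|^2$ for $u\ne0$. In particular, {\sl imposing $m$
linear conditions on the form domain does not increase $N$, and decreases it by
at most $m$}. Throughout, $\la>0$.

\begin{lemma}\label{cut}
Let $R\le\infty$ and $0\le k<n$. There are $\theta,\theta'\in[-1,1]$ such that
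\begin{align}
N(\la;\CA_k)&=N(\la;\CA_n)+\frac{\sqrt\la}{\pi}(t_n-t_k)+(n-k)\,\theta,
\label{cutA}\\
N(\la;-\Lap)&=B_nN(\la;\BL_n)+\frac{\sqrt\la}{\pi}\int_0^{t_n}g_0\,dt
+2B_{n-1}\,\theta'.\label{cutL}
\end{align}
In each equality both sides are allowed to be infinite.
\end{lemma}

\begin{proof}
Impose the $n-k$ conditions $u(t_{k+1})=\ldots=u(t_n)=0$. A constant factor in
the weight has no effect on the spectrum, so the problem splits into $\CA_n$ and
the Dirichlet problems for $-u''$ on $(t_j,t_{j+1})$, $k\le j<n$. The Dirichlet
eigenvalues are $(\pi i/l_j)^2$, $i\ge1$, and the number of those below $\la$ is
$l_j\sqrt\la/\pi$ plus an error in $[-1,0]$. Removing a condition adds an error
in $[0,1]$. This gives \eqref{cutA}.

For \eqref{cutL}, impose $f=0$ at the terminal points of all the edges of
generations less than $n$. There are $B_0+\ldots+B_{n-1}\le2B_{n-1}$ such edges,
of total length $\int_0^{t_n}g_0\,dt$. The problem splits into the Dirichlet
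problems on these edges and $B_n$ copies of $\BL_n$, and we count as before.
\end{proof}

From now until the end of this section $R<\infty$. We measure the size of $T_k$
by
\[
d_k=\begin{cases}R-t_k&\text{if }|\G|=\infty,\\
|T_k|&\text{if }|\G|<\infty.\end{cases}
\]
By \eqref{len}, in both cases $R-t_k\le d_k$ and $d_k\to0$.

\begin{lemma}\label{tail}
For every $k\ge0$,
\begin{gather}
N(\la;\CA_k)\le\sqrt\la\,(R-t_k)+1;\label{few}\\
N(\la;\CA_k)=N(\la;\BL_k)=0\qquad\text{if }\ \sqrt\la\,d_k\le1.\label{none}
\end{gather}
\end{lemma}

\begin{proof}
Let $u$ be in the domain of $a_k$. Since $g_k\ge1$, we have $u\in\sH^1(t_k,R)$,
so $u$ is continuous up to $R$. Suppose that $t_k\le r<s\le R$ and $u(s)=0$. By
the Cauchy -- Schwarz inequality and the monotonicity of $g_k$,
\[
|u(t)|^2g_k(t)\le(s-r)\,g_k(t)\int_t^s|u'|^2d\tau
\le(s-r)\int_r^s|u'|^2g_k\,d\tau,\qquad r<t<s.
\]
Integration yields
\begin{equation}\label{poin}
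\int_r^s|u|^2g_k\,dt\le(s-r)^2\int_r^s|u'|^2g_k\,dt.
\end{equation}
Divide $(t_k,R)$ into $m=\lceil\sqrt\la\,(R-t_k)\rceil$ equal parts. If $u$
vanishes at their $m$ right endpoints, then $\la\|u\|_k^2\le a_k[u]$ by
\eqref{poin}. Hence $N(\la;\CA_k)\le m$, which proves \eqref{few}.

For $\CA_k$, the claim \eqref{none} follows from the inequality
\begin{equation}\label{gap}
\|u\|_k^2\le d_k^2\,a_k[u],
\end{equation}
which holds on the whole domain of $a_k$. Indeed, if $|\G|=\infty$, then $g_k$
is not integrable near $R$, so $\|u\|_k<\infty$ forces $u(R)=0$ and \eqref{poin}
applies to $(t_k,R)$. If $|\G|<\infty$, then $u(t_k)=0$ and $g_k\ge1$ give
$|u(t)|^2\le(R-t_k)a_k[u]\le d_ka_k[u]$, and we integrate this against $g_k$.

To pass to $\BL_k$, take $f\in\sH^{1,0}(T_k)$ and form its quadratic mean
\[
u(t)=\biggl(\frac1{g_k(t)}\sum_{x\in T_k,\,|x|=t}|f(x)|^2\biggr)^{1/2}.
\]
On each $(t_n,t_{n+1})$ this is the constant $g_k^{-1/2}$ times the Euclidean
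norm of a vector function of class $\sH^1$. So $u$ is of class $\sH^1$ there,
and $|u'(t)|^2g_k(t)\le\sum_{|x|=t}|f'(x)|^2$ almost everywhere. It is continuous
at $t_n$, $n>k$, because there each term of the sum splits into $b_n$ equal terms
while $g_k$ is multiplied by $b_n$. Thus $u(t_k)=0$, $\|u\|_k=\|f\|$ and
$a_k[u]\le\|f'\|^2$. Now \eqref{gap} gives $\|f\|^2\le d_k^2\|f'\|^2$, which
proves \eqref{none} for $\BL_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) Given $\la$, choose $n\ge1$ with $\sqrt\la\,d_n\le1$. Then $N(\la;-\Lap)$ is
finite by \eqref{cutL} and \eqref{none}, so the spectrum is discrete. Next, for
any fixed $n>k$, \eqref{cutA} and \eqref{few} give
\[
\limsup_{\la\to\infty}
\Bigl|\frac{\pi N(\la;\CA_k)}{\sqrt\la}-(R-t_k)\Bigr|
=\limsup_{\la\to\infty}
\Bigl|\frac{\pi N(\la;\CA_n)}{\sqrt\la}-(R-t_n)\Bigr|\le\pi(R-t_n).
\]
It remains to let $n\to\infty$.

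\medskip\noindent
(ii) For $\la>d_0^{-2}$ let $n\ge1$ be the {\sl least} index with
$\sqrt\la\,d_n\le1$. Then $1<\sqrt\la\,|T_{n-1}|$, so by \eqref{len}
\[
B_{n-1}<\sqrt\la\,B_{n-1}|T_{n-1}|=\sqrt\la\int_{t_{n-1}}^Rg_0\,dt.
\]
Since $N(\la;\BL_n)=0$ by \eqref{none}, the equality \eqref{cutL} yields
\[
\Bigl|\frac{\pi N(\la;-\Lap)}{\sqrt\la}-|\G|\Bigr|
\le(1+2\pi)\int_{t_{n-1}}^Rg_0\,dt.
\]
The right-hand side tends to zero, because $g_0$ is integrable and $n\to\infty$
as $\la\to\infty$.

\medskip\noindent
(iii) For all $k$ and $\la$ we have $N(\la;\CA_k)\le2\sqrt\la\,d_k$: use
\eqref{none} if $\sqrt\la\,d_k\le1$, and \eqref{few} otherwise. The sum
$\sum d_k$ is finite, since it equals $\widetilde R$ if $|\G|=\infty$, and is at
most $2|\G|$ by \eqref{len} if $|\G|<\infty$. By dominated convergence we may
apply (i) term by term to the series $\sum_k\pi N(\la;\CA_k)/\sqrt\la$. The limit
is $\widetilde R$.\qed

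\bigskip\noindent
{\bf Remark.} In \cite{S1}, parts (ii) and (iii) are derived from the estimate
$N(\la;\CA_k)\le C\sqrt\la\,(R-t_k)$ with $C$ independent of $k$ and $\la$. We
have just proved it for $|\G|=\infty$. For $|\G|<\infty$ it can fail, and this is
why $d_k$ is defined by cases. Indeed, the estimate implies
$(R-t_k)^2\la_1(\CA_k)\ge C^{-2}$ for the lowest eigenvalue. Take $t_k=1-8^{-k}$,
$b_{j^2}=2^j$, and $b_k=2$ if $k$ is not a square. Then $B_k\le4^k$, so
$|\G|<\infty$. The trial function $\min\{1,(t-t_k)/l_k\}$ gives
\[
(R-t_k)^2\la_1(\CA_k)\le\frac{(R-t_k)^2}{l_k\,l_{k+1}b_{k+1}}
\le\frac{11}{b_{k+1}},
\]
and the sequence $\{b_k\}$ is unbounded.

\section{Self-similar trees and growing potentials}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{Self-similar trees}

The next result is obtained in \cite{S1} from the Renewal Theorem and a remainder
estimate for strings; the case $bq>1$ goes back to \cite{NS}. A single cut
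suffices, as in the argument of Kigami and Lapidus \cite{KL} for fractals.

\begin{prop}[\cite{S1}, Theorem 5.5]
Let $t_k=1-q^k$ with $0<q<1$, and $b_k=b$ for $k\ge1$. Put $\beta=-\log_qb$ and
$\eta=-2\ln q$. Then, as $\la\to\infty$,
\[
\pi N(\la;-\Lap)=\begin{cases}
\la^{\beta/2}\bigl(\psi(\ln\la)+o(1)\bigr)&\text{if }bq>1,\\[2pt]
\frac{1-q}{2\ln b}\sqrt\la\,\bigl(\ln\la+O(1)\bigr)&\text{if }bq=1,
\end{cases}
\]
where $\psi$ is $\eta$-periodic and lies between two positive constants.
\end{prop}

\begin{proof}
The tree $T_1$ is $\G$ scaled by $q$, so $N(\la;\BL_1)=N(q^2\la;-\Lap)$. The
function $\Phi(\mu)=\pi e^{-\beta\mu/2}N(e^\mu;-\Lap)$ is locally bounded, and
for large $\mu$ it is locally bounded away from zero. For $n=1$, \eqref{cutL}
becomes
\[
\Phi(\mu)-\Phi(\mu-\eta)=e^{(1-\beta)\mu/2}\bigl(1-q+O(e^{-\mu/2})\bigr).
\]
Sum this along a progression with step $\eta$. If $bq=1$, then $\beta=1$ and we
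get $\Phi(\mu)=(1-q)\mu/\eta+O(1)$. If $bq>1$, then $\beta>1$, the periodic limit
$\psi(\mu)=\lim_j\Phi(\mu+j\eta)$ exists, and
$0\le\psi(\mu)-\Phi(\mu)\le Ce^{(1-\beta)\mu/2}$ for large $\mu$.
\end{proof}

\subsection{Growing potentials}

Now let $R=\infty$ and $\Psi(t)=\#\{k:t_k<t\}$. Let $V\ge0$ be continuous,
strictly increasing and unbounded on $[0,\infty)$, with inverse $Q$. Define
$\CA_{V,k}$ by the form $a_k[u]+\int_{t_k}^\infty V|u|^2g_k\,dt$ on its natural
domain. We write $F\in\Delta_2$ if $F(2t)\le CF(t)$ for large $t$. Theorem 5.9 of
\cite{S1} asserts that
\begin{equation}\label{grow}
\pi\sum_{k=0}^\infty N(\la;\CA_{V,k})\sim
S(\la):=\sum_{k=0}^\infty\int_{t_k}^\infty(\la-V(t))_+^{1/2}dt,
\qquad\la\to\infty,
\end{equation}
under the hypotheses
\begin{equation}\label{hyp}
Q\in\Delta_2,\qquad\Psi\circ Q\in\Delta_2,\qquad
\Psi(t)=o\bigl(t\sqrt{V(t)}\bigr).
\end{equation}
Its proof uses the bound $\int_r^\infty(\la-V)_+^{1/2}dt\ge cQ(\la)\sqrt\la$ for
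all $r\le Q(\la/2)$, which fails for exponentially growing $V$. Part (i) below
follows the plan of that proof, with this step repaired.

\begin{prop}
{\rm(i)} If \eqref{hyp} holds and also $\Psi\in\Delta_2$, then \eqref{grow} is
true.

\noindent{\rm(ii)} For $t_k=\ln(k+1)$, $b_1=b_2=\ldots=4$ and
$V(t)=e^{2t}/(1+t)$, the hypotheses \eqref{hyp} hold but \eqref{grow} is false.
\end{prop}

\begin{proof}
In both parts put $\tau=Q(\la/2)$ and $p(t)=(\la-V(t))_+^{1/2}$, so that
$p\ge\sqrt{\la/2}$ on $[0,\tau]$.

(i) Write $X=Q(\la)$, $M=X\sqrt\la$ and $m=\lceil\sqrt M\,\rceil$. Only the
$\Psi(X)$ indices with $t_k<X$ contribute to either side of \eqref{grow}. For
such $k$, impose $u=0$ at those points $t_j$ and $iX/m$, $1\le i\le m$, which lie
in $(t_k,X]$. The half-line $(X,\infty)$ contributes no spectrum below $\la$. On
any other piece $(r,s)$ the weight is constant, and the number of eigenvalues
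below $\la$ lies between $(s-r)p(s)/\pi-1$ and $(s-r)p(r)/\pi$. Since $p$ is
monotone, its upper and lower Riemann sums differ by at most $M/m$. Hence,
uniformly in $k$,
\[
\Bigl|\pi N(\la;\CA_{V,k})-\int_{t_k}^\infty p\,dt\Bigr|
\le\pi\bigl(\Psi(X)+m\bigr)+M/m=o(M).
\]
The total error is therefore $o(M\Psi(X))$. On the other hand,
$S(\la)\ge\Psi(\tau/2)\,(\tau/2)\sqrt{\la/2}\ge cM\Psi(X)$, because
$Q,\Psi\in\Delta_2$.

(ii) Here $e^t-1\le\Psi(t)\le e^t$, and $V'\ge V$ implies
$Q(2\la)\le Q(\la)+\ln2$. These facts give \eqref{hyp}. Moreover,
$S(\la)\ge\Psi(\tau-1)\sqrt{\la/2}$ and $e^\tau=\sqrt{(1+\tau)\la/2}$, whence
$S(\la)/\la\to\infty$. We show that the left-hand side of \eqref{grow} is
$O(\la)$.

Since $l_j\le1/(j+1)$, for $t_n<t<s$ the interval $[t,s)$ contains at least
$(n+1)(s-t)-1$ of the points $t_j$. Any $u$ in the domain of $a_n$ lies in
$\sH^1(t_n,\infty)$ and so tends to zero at infinity. Therefore
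\[
|u(t)|\sqrt{g_n(t)}\le\int_t^\infty2^{1-(n+1)(s-t)}|u'(s)|\sqrt{g_n(s)}\,ds.
\]
Young's convolution inequality gives $\|u\|_n^2\le9(n+1)^{-2}a_n[u]$. Thus
$N(\la;\CA_n)=0$ for all $n\ge3\sqrt\la$. Take $n=\lceil3\sqrt\la\,\rceil$ and
note that $\sum_{k<n}(t_n-t_k)=\sum_{j<n}(j+1)l_j\le n$. From $V\ge0$ and
\eqref{cutA} we obtain
\[
\sum_{k=0}^\infty N(\la;\CA_{V,k})\le\sum_{k<n}N(\la;\CA_k)
\le\frac{n\sqrt\la}{\pi}+n^2=O(\la).\qedhere
\]
\end{proof}

\end{document}
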